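\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\F{\mathbb F}\def\T{\mathbb T}
\def\RR{\mathcal R}\def\GG{\mathcal G}
\def\G{\Gamma}\def\eps{\epsilon}\def\sm{\setminus}
\def\wti{\widetilde}\def\ol{\overline}\def\op{\operatorname}

\begin{document}
\title{The Thurston seminorm in regular covers of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite regular cover of an aspherical 3-manifold, consider the proportion of the first cohomology on which the Thurston seminorm vanishes. We determine all limits of this proportion along cofinal towers of regular covers. They form the set $\{0\}$ for a hyperbolic manifold, the set $\{1\}$ for a graph manifold, and the whole interval $[0,1]$ for a mixed manifold.
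\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a compact, connected, orientable, aspherical 3-manifold with empty or toroidal boundary. For a surface $\Sigma$ let $\chi_-(\Sigma)$ be the sum of $\max\{-\chi,0\}$ over its components. Minimizing $\chi_-$ over the embedded surfaces dual to a class defines the Thurston seminorm $x_N$ on $H^1(N;\R)$, see \cite{Th86}. Following Boileau and Friedl \cite{BF19} we put
\[ k(N):=\dim\ker(x_N),\qquad r(N):=k(N)/b_1(N),\]
with $r(N):=0$ if $b_1(N)=0$. The manifold $N$ is hyperbolic, or a graph manifold, or \emph{mixed}. The last term means that its JSJ-decomposition is non-trivial and has a hyperbolic component.

The main theorem of \cite{BF19} separates graph manifolds from the other two classes. It rests on the following statements, valid for each $\eps>0$.
\begin{enumerate}
\item A graph manifold has a finite regular cover all of whose finite covers satisfy $r>1-\eps$ \cite[Theorem~2.1]{BF19}.
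\item A mixed manifold has a finite \emph{subregular} cover, that is, a composition of regular covers, with $r<\eps$ \cite[Theorem~3.1]{BF19}.
\end{enumerate}
For the regular covers of a mixed manifold it is shown there that $r$ is not always zero. We prove that regular covers suffice in (2), and that they also approximate every other value.

Let $\RR(N)$ be the set of all $t\in[0,1]$ with the following property: for each finite cover $N_0\to N$ and each $\eps>0$ there is a finite regular cover $\wti N\to N$ which factors through $N_0$ and satisfies $|r(\wti N)-t|<\eps$. This closed set consists of the limits of $r$ along cofinal towers of finite regular covers of $N$.

\begin{theorem}\label{main}
Let $N$ be an aspherical $3$-manifold with empty or toroidal boundary.
\begin{enumerate}
\item If $N$ is hyperbolic, then $\RR(N)=\{0\}$.
\item If $N$ is a graph manifold, then $\RR(N)=\{1\}$.
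\item If $N$ is mixed, then $\RR(N)=[0,1]$.
\end{enumerate}
\end{theorem}

Part (1) holds because the Thurston seminorm of a hyperbolic manifold is a norm, and (2) is the first result quoted above. The new statement is (3). Its two endpoints give the following.

\begin{corollary}
Let $\wti N$ range over the finite regular covers of $N$. If $N$ is not a graph manifold, then $\inf r(\wti N)=0$. If $N$ is not hyperbolic, then $\sup r(\wti N)=1$.
\end{corollary}

Thus \cite[Theorem~1.2]{BF19} remains true with regular covers in place of subregular ones, and the invariant $\widehat r$ of that paper takes only the values $0$ and $1$.

Small values of $r$ come from surfaces produced by the method of Culler and Shalen \cite{CS83,CS84}. Large values are harder to obtain. If all JSJ-components are hyperbolic, then the kernel of the seminorm is spanned by the JSJ-tori, so we need covers in which the remaining cohomology is small compared with the number of tori. For this we prove a refinement of the Virtual Fibering Theorem of Agol and Wise \cite{Ag08,Ag13,Wi21}. The terminology is explained at the end of this section.

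\begin{theorem}\label{fib}
Let $Y$ be a cusped manifold with a slope system $\sigma$. For every sufficiently divisible $n$ there is an $n$-characteristic finite regular cover $\wti Y\to Y$ such that the Dehn filling $\wti Y(\sigma)$ has a fibered class which vanishes on the cores of all the attached solid tori.
\end{theorem}

The proof uses work of Herrmann \cite{Her23} and Kielak \cite{Ki20} on $\ell^2$-homology, applied to a group-theoretic Dehn filling. Petrosyan and Sun \cite[Theorem~1.1]{PS24} computed the $\ell^2$-Betti numbers of such fillings when the peripheral quotients have bounded torsion. Here the peripheral quotients are arbitrarily large finite groups.

\subsection*{Convention}
Surfaces are compact, oriented and properly embedded. A \emph{cusped manifold} is a compact orientable 3-manifold $Y$ with non-empty boundary whose interior is hyperbolic of finite volume. A \emph{slope system} $\sigma$ is a choice of a primitive element $\sigma_T\in\pi_1(T)$ for each boundary torus $T$. It lifts to a slope system on every finite cover, again written $\sigma$. A cover is \emph{$n$-characteristic} if each torus above each $T$ corresponds to $n\pi_1(T)$. This property is preserved by intersecting and conjugating subgroups. ``Sufficiently divisible'' means divisible by a suitable fixed positive integer. As in \cite{BF19}, we write $c(X)$ for the dimension of $\ker\{H^1(X;\R)\to H^1(\partial X;\R)\}$. It does not decrease in finite covers.

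\section{The construction of fibered classes on Dehn fillings}

In this section we prove Theorem~\ref{fib}. We begin by collecting the known results on group-theoretic Dehn filling that we need.

\begin{theorem}\label{fill}
Let $Y$ be a cusped manifold and let $H_1,\dots,H_l$ be geometrically finite subgroups of $\G=\pi_1(Y)$. Let $n$ be sufficiently divisible. Choose any finite-index subgroups $K_T\subset n\pi_1(T)$ and let $\ol\G$ be the quotient of $\G$ by their normal closure.
\begin{enumerate}
\item The group $\ol\G$ is word-hyperbolic and virtually compact special, and each $\pi_1(T)/K_T$ injects into it.
\item The image of $H_i$ is quasiconvex, and the kernel of $H_i\to\ol\G$ is generated by the intersections of $H_i$ with the conjugates of the $K_T$.
\end{enumerate}
\end{theorem}

For (1) see \cite{Os07} and \cite[Theorem~15.6]{Wi21} or \cite[Theorem~2]{Ei19}. Part (2) is \cite[Propositions~4.5 and~4.6]{GM21}. Our fillings are long and $H_i$-wide in the sense of that paper because subgroups of $\Z^2$ are separable. By (1) the group $\ol\G$ is virtually RFRS \cite{Ag08}, hence virtually torsion-free, and its quasiconvex subgroups are separable \cite{HW08}. In particular, any finite cover of $Y$ is covered by an $n$-characteristic regular cover of $Y$ for all sufficiently divisible $n$. We also recall that a finitely generated subgroup of $\G$ is separable, and is either geometrically finite or a virtual fiber subgroup; see \cite{AFW15}.

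We call a surface in a closed hyperbolic 3-manifold \emph{taut} if it is norm minimizing and has no sphere or torus components. A taut surface is incompressible. Any non-empty union of its components is taut and homologically non-trivial.

Given a link $L$ in a closed 3-manifold $M$, let $O(m)$ be the orbifold with cone angle $2\pi/m$ along $L$. For a surface $\Sigma\subset M$ transverse to $L$ we put
\[\chi_m(\Sigma):=-\chi(\Sigma)+(1-\tfrac1m)\,|\Sigma\cap L|.\]
The next lemma is an instance of the standard exchange argument for least area surfaces \cite{FHS83}; compare also \cite{TW96}.

\begin{lemma}\label{equiv}
Suppose that $M$ and $O(m)$ are hyperbolic. Suppose that $\Sigma$ has no sphere or torus components and minimizes $\chi_m$ among the surfaces without spheres in its homology class. Then its preimage $\wti\Sigma$ in any finite regular manifold cover $\wti M$ of $O(m)$ is taut.
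\end{lemma}

\begin{proof}
Let $G$ be the deck group and let $\psi$ be the class dual to $\wti\Sigma$. The taut surfaces dual to $\psi$ form finitely many isotopy classes. By \cite{FHS83} the infimum $A$ of their areas is attained by a disjoint union $R$ of embedded least area surfaces with multiplicities. (No component double covers a one-sided surface, since none is null-homologous.)

Let $g\in G$ and suppose that a component of $R$ meets a different component of $gR$. Distinct minimal surfaces are transverse away from finitely many saddle tangencies. So, by the Meeks--Yau trick, there are $\eta>0$ and arbitrarily small perturbations of $R$ and $gR$ to embedded transverse surfaces such that cutting, pasting and rounding along any intersection curve saves area at least $\eta$. No intersection curve bounds a disk in either surface. Otherwise we could exchange a smallest such disk with the disk that its boundary bounds in the other surface, and get a taut surface of area less than $A$. Hence the oriented sum of the two surfaces contains no sphere. It is dual to $2\psi$, so by \cite[Lemma~1]{Th86} it is a union of two surfaces dual to $\psi$. After discarding tori both are taut, and their total area is less than $2A$. This is a contradiction.

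Thus the components of the translates of $R$ are disjoint or equal. Replacing multiplicities by equidistant copies, we obtain a $G$-invariant taut surface $R'$ dual to $|G|\psi$. As $G$ preserves its coorientation, $R'$ is transverse to the rotation axes. The surface $R'/G\subset M$ contains no sphere, since the preimage of a sphere would be null-homologous. It is a union of $|G|$ surfaces homologous to $\Sigma$. The Riemann--Hurwitz formula now gives
\[|G|\,x_{\wti M}(\psi)=|G|\,\chi_m(R'/G)\ge |G|^2\chi_m(\Sigma)=|G|\,\chi_-(\wti\Sigma).\qedhere\]
\end{proof}

In the next two proofs we identify a cusped manifold $Y_1$ with the complement of disjoint open horoball cusps in a complete hyperbolic manifold $Y_1^*$. We fix a smooth triangulation of $Y_1$, and we give finite covers the lifted structures.

\begin{lemma}\label{short}
Given $Y_1$ and $\lambda>0$ there is a constant $C$ with the following property. Let $Y'\to Y_1$ be a finite cover with a slope system $\sigma$ represented by curves of length at most $\lambda$ on $\partial Y'$. Let $F\subset Y'$ be a connected $\pi_1$-injective surface with $\chi(F)<0$. Suppose that no essential non-peripheral curve of $F$ is homotopic to a power of a slope in $\sigma$. Then $F$ is dual to a simplicial cocycle whose support lies in a connected graph in $(Y')^*$ of length at most $C\chi_-(F)$.
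\end{lemma}

\begin{proof}
Cut $F$ along a maximal family of disjoint, non-parallel, essential, non-peripheral simple closed curves which are homotopic into $\partial Y'$. Push these curves and $\partial F$ out into the cusps. Each piece $F'$ is then properly homotopic to a pleated map $g\colon F'\to(Y')^*$, see \cite[Chapter~8]{Th79}. Thus $F'$ has a complete hyperbolic metric of area $2\pi\chi_-(F')$ for which $g$ is $1$-Lipschitz. The classes of the pieces add up to that of $F$. Hence $F$ is dual to a cocycle supported on the edges that meet one of the pleated surfaces.

Let $\eps$ be smaller than the Margulis constant for surfaces, than the length of every closed geodesic of $Y_1^*$, and than the length of every essential loop meeting $Y_1$. By maximality of the family, $F'$ has no closed geodesic of length at most $\eps$. So its $\eps$-thick part is connected, and this part contains $g^{-1}(Y')$. An $\eps$-net in the thick part has $O(\chi_-(F'))$ points and can be joined up to a connected graph of length $O(\chi_-(F'))$. Each edge meeting $g(F')$ is within distance $\eps$ of the image of a point of the net, and each point accounts for boundedly many edges. Attaching these edges to the image of the graph proves the required bound for one piece.

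It remains to connect adjacent pieces. Let $\gamma$ be a cutting curve bounding $F'$, and let $T$ be the torus that bounds the corresponding cusp. We claim that $g(F')$ meets any curve of slope $\sigma$ on $T$. Otherwise, after a small perturbation, $g^{-1}(T)$ consists of curves mapping to powers of $\sigma$. Consider the component of the preimage of the cusp which contains the end $\gamma$. It has abelian image in $\pi_1(F')$, so one of its boundary curves is homotopic to $\gamma$. This contradicts the hypothesis on $F$. Hence the graphs of adjacent pieces can be joined by paths of bounded length. There are at most $\frac32\chi_-(F)$ cutting curves, and the lemma follows.
\end{proof}

The following proposition is the main geometric step. The idea is that in an expander, surfaces which are far apart cannot cancel each other, whatever their orientations.

\begin{proposition}\label{cross}
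Let $Y$ be a cusped manifold with a slope system $\sigma$. There exist $m_0$, a finite cover $Y'\to Y$ in which all lifts of $\sigma$ have degree $m_0$, and a surface $\Sigma$ in $M=Y'(\sigma)$, transverse to the link $L$ of cores, such that:
\begin{enumerate}
\item the class $\psi$ dual to $\Sigma$ is non-zero and vanishes on each core;
\item each core has non-zero algebraic intersection number with some component of $\Sigma$;
\item for all large $m$, the orbifold $O(m)$ is hyperbolic and the preimage of $\Sigma$ in each of its finite regular manifold covers is taut.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a free quotient.} By \cite[Lemma~3.4]{BF19} some finite regular cover of $Y$ has $c>0$. Choose $m_0$ so that this cover extends to the orbifold filling of $Y$ along $m_0\sigma$, and so that the fillings along all multiples of $m_0\sigma$ are hyperbolic. By \cite{Ag08,Ag13} the orbifold group is virtually RFRS. So the orbifold has a finite manifold cover $M_1=Y_1(\sigma)$ with $c(Y_1)>0$ in which every core is non-zero in rational homology.

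Choose $\alpha,\beta\in H^1(M_1;\Q)$ such that $\alpha$ is non-zero on each core, while $\beta\ne0$ vanishes on all cores. The function $t\mapsto x_{M_1}(\alpha+t\beta)$ is piecewise linear and tends to $+\infty$ at both ends, so it has a rational break point. The norm is linear near a fibered class \cite{Th86}. We therefore obtain a non-fibered integral class $\psi_0$ which is non-zero on every core. By \cite[Lemma~3.5]{BF19}, after replacing $M_1$ by a finite cover, $\psi_0$ factors through an epimorphism onto a non-cyclic free group $\Phi$. We realize this epimorphism by a map from $M_1$ to a rose.

\smallskip
\emph{Step 2: the cover and the class.} Embed $\Phi$ in $\op{SL}_2(\Z)$. Fix a prime $\ell\ge5$ which divides no value of $\psi_0$ on a core, and let $p\not\equiv0,\pm1\pmod\ell$ be a large prime. Let $\GG_p$ be the cover of the rose given by $\Phi\to\op{SL}_2(\F_p)$, and let $\GG_p'\to\GG_p$ be the $\ell$-fold cyclic cover given by $\psi_0$. Let $M_p$ and $M=Y'(\sigma)$ be the induced covers of $M_1$. Since $\ell$ does not divide $|\op{SL}_2(\F_p)|$, every core of $M_p$ has connected preimage in $M$.

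The girth of $\GG_p$ tends to infinity with $p$. By \cite[Theorem~1]{BG08}, the Cayley graphs modulo $p$ of a non-elementary subgroup of $\op{SL}_2(\Z)$ are expanders. We apply this to the kernel of $\Phi\to\Z/\ell$. It follows that in the 1-skeleton of $Y'$ every set $\Omega$ of at most half the vertices is left by at least $h|\Omega|$ edges, where $h>0$. Here and below, constants and bounds are independent of $p$.

Each edge $e$ of $\GG_p$ or $\GG_p'$ determines a class $a_e$ on the corresponding cover of $M_1$, dual to the preimage of the midpoint of $e$. That surface has bounded complexity and meets the cores a bounded number of times. On the exterior of the cores, $a_e$ is represented by a cocycle supported in a connected subgraph $Z_e$ of the 1-skeleton of bounded size. We choose these subgraphs equivariantly in the cover with deck group $\Phi$ and project them down.

Fix a large number $D$, to be specified in Step 4. We measure distances in the complete hyperbolic metric. Each $Z_e$ lies within distance $D$ of boundedly many others, and each $a_e$ is non-zero on boundedly many cores. On the other hand, a core $b$ of $M_p$ maps to a non-zero 1-cycle of $\GG_p$. So the number of edges $e$ with $a_e(b)\ne0$ is at least the girth. In a graph of degree at most $\Delta$, disjoint vertex sets of size at least $2\Delta$ have an independent transversal \cite{Hax01}. We apply this to the pairs $(b,e)$ with $a_e(b)\neq0$. For large $p$ we obtain edges $e(b)$ such that $a_{e(b)}(b)\ne0$ and the $Z_{e(b)}$ are pairwise more than $D$ apart.

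Choose two different lifts $e'(b),e''(b)$ of each $e(b)$ to $\GG_p'$, and call all these lifts \emph{marked}. As the girth is large, the graphs $Z_e$ of the marked edges are pairwise more than $D$ apart. Put
\[\psi:=\sum_b\big(a_{e'(b)}-a_{e''(b)}\big)\in H^1(M;\Z).\]
Each core of $M$ is invariant under $\Z/\ell$, so $\psi$ vanishes on it. Furthermore $a_{e'(b)}$ is non-zero on the core above $b$.

\smallskip
\emph{Step 3: the surface.} Among the surfaces without spheres dual to $\psi$, choose $\Sigma$ to minimize first $-\chi(\Sigma)+|\Sigma\cap L|$ and then $-\chi(\Sigma)$. We discard tori, which are null-homologous. Both summands are non-negative integers, so $\Sigma$ minimizes $\chi_m$ for all large $m$. Lemma~\ref{equiv} gives (3).

Let $\Sigma_i$ be the components of $\Sigma$ and let $F_i=\Sigma_i\cap Y'$. For large $m$, a given essential non-peripheral curve of $F_i$ has infinite order in the orbifold group of $\Sigma_i\subset O(m)$. By (3) it then has infinite order in $\pi_1(O(m))$. So it is neither trivial in $Y'$ nor homotopic to a power of $\sigma$. The lifts of $\sigma$ have the same lengths as in $Y_1$. Hence Lemma~\ref{short} provides cocycles $c_i$ dual to the $F_i$, supported in connected graphs $Z_i$ of length $O(\chi_-(F_i))$.

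\smallskip
\emph{Step 4: clusters.} On $Y'$ we have $\sum c_i-\sum\pm a_e=du$ for some function $u$ on the vertices, where $e$ runs over the marked edges. We normalize $u$ to have median zero. Let $\Omega$ run over the components of the subgraphs spanned by $\{u>0\}$ and by $\{u<0\}$, and let $Z_\Omega$ be the union of the edges meeting $\Omega$. Every edge leaving $\Omega$ lies in the support of some $c_i$ or of some marked $a_e$. By expansion, the length of $Z_\Omega$ is at most a constant times the number of these edges.

Let $K$ be a component of the union of all $Z_i$, all $Z_\Omega$ and all marked $Z_e$. Let $n_K$ be the number of marked $Z_e$ in $K$, let $\Sigma_K$ be the union of the $\Sigma_i$ with $Z_i\subset K$, and put $F_K=\Sigma_K\cap Y'$. Then
\[\op{length}(K)=O\big(\chi_-(F_K)+n_K\big)\quad\text{and}\quad
\sum_{Z_i\subset K}c_i-\sum_{Z_e\subset K}\pm a_e=d(u\cdot1_K).\]
Since $H^1(M;\Z)\to H^1(Y';\Z)$ is injective, $\Sigma_K$ is dual to a sum of $n_K$ classes $\pm a_e$. Its preimage in a cover as in (3) is taut. The triangle inequality in that cover therefore gives $\chi_-(F_K)\le2\chi_m(\Sigma_K)=O(n_K)$.

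Thus $\op{length}(K)\le C'n_K$, where $C'$ is independent of both $p$ and $D$. If $n_K\ge2$, then the connected graph $K$ has length at least $n_KD/2$. We choose $D>2C'$, so that $n_K\le1$ for all $K$. Then each marked class $\pm a_e$ is dual to a union of components of $\Sigma$. This proves (2). In particular $\Sigma$ is non-empty, so $\psi\ne0$ by (3).
\end{proof}

We also need a relative form of Agol's fibering criterion \cite{Ag08}.

\begin{proposition}\label{rel}
Let $\Sigma$ be a taut surface dual to $\psi\ne0$ in a closed hyperbolic $3$-manifold $M$. Let $\rho\colon\pi_1(M)\to G$ be an epimorphism onto a RFRS group which is injective on the fundamental group of each component of $M\sm\Sigma$. Then there are a finite-index subgroup $G'\subset G$ and $\beta\in H^1(G';\Q)$ such that $\psi+\rho^*\beta$ is fibered on the cover corresponding to $\rho^{-1}(G')$.
\end{proposition}

\begin{proof}
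Choose a cell structure on $M$ with $\Sigma$ as a subcomplex. Let $X$ be $M$ cut along $\Sigma$, and let $\Sigma_\pm\subset\partial X$ be the two copies of $\Sigma$. Since $\Sigma$ is taut, all $\ell^2$-Betti numbers of $(X,\Sigma_-)$ vanish \cite[Theorem~1.2]{Her23}. By the hypothesis on $\rho$, the finite free complex $C_*(X,\Sigma_-;\Q G)$ is $\ell^2$-acyclic. By \cite[Theorem~5.2]{Ki20}, any such complex over a RFRS group becomes acyclic over the rational Novikov ring of some character $\beta\colon G'\to\R$ of some finite-index subgroup. We replace $M$ by the corresponding cover and write $\beta$ also for $\rho^*\beta$.

The complex is now a direct sum over the components $X_j$ of $X$, and each summand has a chain contraction over the Novikov ring. Deleting all terms outside $\pi_1(X_j)\subset G'$ leaves a chain contraction. Truncating it, we obtain a map $s$ over $\Q[\pi_1(X_j)]$ with
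\[\partial_0s+s\partial_0=1-E.\]
Here $\partial_0$ is the boundary operator of $(X,\Sigma_-)$, and the matrix $E$ involves only group elements on which $\beta$ is positive.

The cells of $M$ correspond to the cells of $X$ outside $\Sigma_-$. This assigns each cell of the universal cover of $M$ to a complementary region of the preimage of $\Sigma$. For each $j$ we take the basis cells of $X_j$ in one region. The regions have integer heights, with $\op{ht}(gc)=\op{ht}(c)+\psi(g)$. After possibly changing the signs of $\op{ht}$ and $\psi$, the boundary operator of the universal cover is $\partial=\partial_0+\partial_1$, where $\partial_1$ raises the height by one. The maps $\partial_0$, $s$ and $E$ preserve the height.

For a basis cell $c$ put $\nu(gc)=\op{ht}(gc)+\eps\beta(g)$. For small $\eps>0$ the operator
\[1-(\partial s+s\partial)=E-\partial_1s-s\partial_1\]
strictly increases $\nu$. So the null-homotopic chain map $\partial s+s\partial$ is invertible over the rational Novikov ring of $\pi_1(M)$ and $\psi+\eps\beta$. Hence the Novikov homology of $M$ vanishes. By Sikorav's theorem (see \cite[Section~3]{Ki20}), $\psi+\eps\beta$ lies up to sign in the Bieri--Neumann--Strebel invariant. By \cite[Theorem~E]{BNS87} it lies in a fibered cone. These cones are open, so we may replace $\eps\beta$ by a rational class of $G'$.
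\end{proof}

\begin{proof}[Proof of Theorem~\ref{fib}]
Take $Y'$, $\Sigma$ and $\psi$ from Proposition~\ref{cross}. Let $H\subset\G=\pi_1(Y)$ be the group of a component of $Y'\sm\Sigma$. The class $\psi\ne0$ vanishes on $H$ and on $\partial Y'$. So $H$ is not a virtual fiber subgroup, and it is therefore geometrically finite. The classes dual to the components of $\Sigma$ also vanish on $H$. By Proposition~\ref{cross}(2), every parabolic element of $H$ is thus conjugate to a power of a slope in $\sigma$.

Apply Theorem~\ref{fill} to these subgroups, with $K_T=n\pi_1(T)$ and with $n=mm_0$ sufficiently divisible. Let $\Lambda$ be the group of the orbifold filling of $Y$ along $n\sigma$. By the above, the kernel of $H\to\ol\G$ dies in $\Lambda$. So $\Lambda\to\ol\G$ is injective on the image of $H$.

Choose a normal RFRS subgroup $G\subset\ol\G$ of finite index whose preimage in $\G$ lies in $\pi_1(Y')$. Since $G$ is torsion-free, the corresponding cover $\wti Y\to Y$ is $n$-characteristic. Hence $\wti Y(\sigma)$ is a regular manifold cover of $O(m)$, and its group is the preimage of $G$ in $\Lambda$. The preimage of $\Sigma$ is taut, and the groups of its complementary components inject into $G$. Proposition~\ref{rel} yields $G'$, which we may take to be normal in $\ol\G$, and a fibered class $\psi+\rho^*\beta$. The cover of $Y$ given by $G'$ is regular and $n$-characteristic. Both $\psi$ and $\rho$ kill all its cores.
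\end{proof}

\section{The calculation of $c$ for covers of cusped manifolds}

The next theorem provides the covers of the hyperbolic JSJ-components. The three types of tori will correspond to the possible neighbors of such a component.

\begin{theorem}\label{covers}
Let $Y$ be a cusped manifold and let $Y_0\to Y$ be a finite cover. Divide the boundary tori of $Y$ arbitrarily into types \textup{I}, \textup{II} and \textup{III}, and fix a primitive $f_T\in\pi_1(T)$ for each $T$ of type \textup{II}. For every sufficiently divisible $n$ there exist $P\in\Q[x,y]$, a constant $C$ and, for all large primes $p\ne q$, regular covers $Y_{p,q}\to Y$ of finite degree $d_{p,q}\ge p^2q$ which factor through $Y_0$ and have the following properties.
\begin{enumerate}
\item The group $K_T=\pi_1(T)\cap\pi_1(Y_{p,q})$ lies in $n\pi_1(T)$. For type \textup{I} it equals $np\,\pi_1(T)$. For type \textup{II} the order of $f_T$ modulo $K_T$ is $np^2$. For type \textup{III} the index of $K_T$ is at least $p^3$.
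\item We have $c(Y_{p,q})=d_{p,q}\,P(\frac1p,\frac1q)$ and $P(x,0)=0$. For each large $q$ we have $p^2P(\frac1p,\frac1q)\to\infty$ as $p\to\infty$.
\item For every slope system $a$ on $Y$ we have
\[b_1(Y_{p,q}(a))-c(Y_{p,q})\le C\,d_{p,q}\,p^{-2}\big(\tfrac1p+\tfrac1q\big).\]
\end{enumerate}
\end{theorem}

We write $\G=\pi_1(Y)$. Our first lemma follows the method of \cite{CS84}.

\begin{lemma}\label{cs}
Choose a non-trivial $\gamma_T\in\pi_1(T)$ for each boundary torus. There is an essential surface $S\subset Y$ which meets every $T$, in a slope $s_T$ with $\gamma_T\notin\langle s_T\rangle$. Moreover, no non-trivial subgroup of the group of a component of $S$ is normalized by a finite-index subgroup of $\G$.
\end{lemma}

\begin{proof}
Let $l$ be the number of boundary tori. Consider the character of a lift of the holonomy to $\op{SL}_2(\C)$. The character variety has dimension $l$ at this point, and the point is isolated in its fiber under the map $(\op{tr}\gamma_T)_T$ to $\C^l$; see \cite[Chapter~5]{Th79} and \cite{CS84}. Take a line through its image on which no coordinate is constant. Some curve through the holonomy character dominates this line. At an ideal point of the curve above infinity, all the functions $\op{tr}\gamma_T$ have poles.

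By \cite{CS83} the group $\G$ acts on the tree of the associated valuation, with all $\gamma_T$ hyperbolic, and there is an essential surface $S$ such that the groups of its components and of its complementary components fix vertices. This gives the first assertion. Let $H$ be a subgroup as in the second assertion. Its fixed subtree is invariant under a power of $\gamma_T$, so it contains a line. The pointwise stabilizer of a line in $\op{SL}_2$ is abelian. The tautological representation is faithful, as the curve contains the holonomy character. So $H$ is abelian. But a lattice has no non-trivial abelian normal subgroup.
\end{proof}

For a finite cover $Y_1\to Y$ let $\GG(Y_1)$ be the graph dual to the preimage of $S$, subdivided so that it has no loops. The group $\pi_1(Y_1)$ maps onto $\pi_1(\GG(Y_1))$. We put
\[W(Y_1):=H^1(\GG(Y_1);\Q)\subset H^1(Y_1;\Q).\]
These classes vanish on the lifts of $s$, and these spaces are compatible with pull-back. If the cover is regular, then $W(Y_1)$ is invariant under the deck group.

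\begin{lemma}\label{indep}
There is a finite cover $Y_1\to Y$ such that $\dim W(Y_1)\ge2$ and such that, for each boundary torus $T$ of $Y$, some class in $W(Y_1)$ is non-zero on a torus above $T$ and zero on all boundary tori not above $T$.
\end{lemma}

\begin{proof}
Each of the required properties passes to further covers, so we treat them one at a time. Consider the tree dual to the preimage of $S$ in the universal cover. A plane above $T$ meets this preimage in parallel lines. These lie on different components, because $S$ is $\pi_1$-injective and contains no annulus. So the plane maps to a line in the tree, on which $\pi_1(T)$ acts by translations with kernel $\langle s_T\rangle$. By Lemma~\ref{cs} the edge groups are geometrically finite and the minimal invariant subtree is not a line.

The edge groups are separable. Hence finitely many given oriented edges of the tree remain distinct in a suitable finite regular cover $Y_2$. We can thus arrange that the image of the minimal subtree in $\GG(Y_2)$ has no vertex of valence one and has a vertex of valence at least three. Then $\dim W(Y_2)\ge2$. We can also arrange that each boundary torus of $Y_2$, and so of any further cover, maps to an immersed closed path.

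Fix $T$, a basis $s_T,b$ of $\pi_1(T)$, and an edge $e$ on the line of $T$ with stabilizer $H$. Apply Theorem~\ref{fill} with $K_T=n\langle s_T,b^\ell\rangle$, where $\ell$ is a prime, and with $K_{T'}=n\pi_1(T')$ for $T'\ne T$. We take $n$ so that all $K_{T'}$ and $K_T$ lie in $\pi_1(Y_2)$. The parabolic elements of $H$ are conjugate to powers of slopes in $s$. So the image $\ol H$ is, as an abstract group, independent of $\ell$. It is word-hyperbolic, so for large $\ell$ it has no element of order $\ell$. It follows that $b^j\notin\ol H$ for $0<j<\ell$.

As $\ol H$ is separable, some finite quotient of $\ol\G$ defines a cover $Y_3$ of $Y_2$ in which the edges $b^je$, $0\le j<\ell$, remain distinct. The paths of the tori not above $T$ have length bounded independently of $\ell$. So for large $\ell$ the immersed cycle $Z\to\GG(Y_3)$ of a torus above $T$ has the following property: each of those paths misses an edge in the image of $Z$.

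We conclude with the canonical retraction, as in Wise's proof of omnipotence \cite{Wi00}. For an edge $e$ of $\GG(Y_3)$, the edges of $Z$ above $e$ are disjoint. Let $\tau_e$ be the involution of the vertex set of $Z$ that exchanges the endpoints of each of them. These permutations define a finite cover of $\GG(Y_3)$, whose vertices are pairs $(v,z)$ with $z$ a vertex of $Z$. The map $(v,z)\mapsto z$ extends to a map to $Z$ which sends each edge above $e$ to a point or to an edge above $e$. The diagonal lift of $Z$ is mapped identically. A closed lift of a power of any of the other paths is mapped to a proper subgraph of $Z$. The pull-back of a generator of $H^1(Z;\Q)$ to the induced cover of $Y_3$ is the desired class.
\end{proof}

We will count characters by the method of Sarnak and Adams \cite{SA94}.

\begin{lemma}\label{laurent}
Let $h$ be an integer-valued constructible function on a complex algebraic torus. There are finitely many distinct subtori $\Theta_j$ and integers $m_j\ne0$ such that $h=\sum m_j1_{\Theta_j}$ at all torsion points whose order is prime to some fixed integer.
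\end{lemma}

\begin{proof}
It suffices to treat the indicator function of a subvariety. By Laurent's theorem \cite{La84}, its torsion points are those of a finite union of torsion cosets of subtori. Apply inclusion--exclusion. A torsion coset which is not a subtorus has no point of order prime to its own order in the quotient torus, so it can be omitted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{covers}]
Each boundary torus has non-zero image in $H_1(Y;\Q)$, so some $\phi\in H^1(Y;\Z)$ is non-zero on all of them. Apply Lemma~\ref{cs} with $\gamma_T=f_T$ for type II, and with $\gamma_T$ a generator of $\ker(\phi|_T)$ for the other types. Choose a regular cover $Y_1$ as in Lemma~\ref{indep} which factors through $Y_0$ and is $n_1$-characteristic for some $n_1$. Put $W=W(Y_1)$ and $V=W+\Q\phi$. Let $W'\subset W$ consist of the classes that vanish on all tori of type I.

Choose finitely many slope systems $\sigma$ on $Y_1$ that represent all slope systems modulo $2$. Apply Theorem~\ref{fib} to each of them with the same integer $n/n_1$, and intersect all $\G$-conjugates of the resulting subgroups. We obtain an $n$-characteristic regular cover $Y'\to Y$. Let $B\subset H^1(Y';\Q)$ be the space of classes vanishing on $\partial Y'$. Each $Y'(\sigma)$ has an integral fibered class $\phi_\sigma\in B$.

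For a subspace $U\subset H^1(Y';\Q)$ let $\T(U)=\exp(U\otimes\C)$ be the corresponding torus of characters of $\pi_1(Y')$. We write $[j]$ for $j$-torsion and put
\[\Omega:=\big(\T(V)[p]\cdot\T(W')[p^2]\big)\times\T(B)[q]\ \subset\ \T(V)\times\T(B).\]
As $p\ne q$, multiplication identifies $\Omega$ with a group of characters of $\pi_1(Y')$. This group is $\G$-invariant. Its common kernel therefore defines a regular cover $Y_{p,q}$ of $Y$, of degree $[Y':Y]\cdot|\Omega|\ge p^2q$.

Let $T'$ be a boundary torus of $Y'$. For types I and III the space $V$ restricts onto $H^1(T';\Q)$. The space $W'$ restricts to zero for type I, and onto the annihilator of $s$ for types II and III. For large $p$ this gives (1). It also shows that the proportion of characters in $\Omega$ that are trivial on $T'$ is at most $p^{-2}$.

Let $J$ be a set of boundary tori of $Y'$ and let $a$ be a slope system. If a character $\xi$ is trivial on the tori in $J$, let $H_{J,a}(\xi)\subset H^1(Y';\C_\xi)$ consist of the classes that vanish on $a_{T'}$ for all $T'\in J$. Fix a presentation of $\pi_1(Y')$ with $g$ generators, add the relators $a_{T'}$ for $T'\in J$, and let $A_{J,a}$ be the Fox Jacobian. For $\xi\ne1$ we have $H_{J,a}(\xi)=0$ if and only if $A_{J,a}(\xi)$ has a non-zero $(g-1)$-minor. At characters that are trivial on $T'$, the row of $a_{T'}$ depends linearly on $a_{T'}\in\pi_1(T')$.

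\begin{claim}
Let $U\subset V$ be a subspace, let $J$ be the set of boundary tori on which $U$ vanishes, and let $a$ be a slope system lifted from $Y_1$. Then $H_{J,a}(\xi)=0$ outside the zero set of a non-zero Laurent polynomial on $\T(U)\times\T(B)$, whose degree is bounded independently of $a$.
\end{claim}

By the linearity just noted, it suffices to find one non-trivial character in this torus with $H_{J,a}(\xi)=0$. Choose an integral $\alpha\in U$ which is non-zero on all tori outside $J$. Let $a'$ be the slope system given by $a$ on $J$ and by $\ker(\alpha)$ elsewhere. It is lifted from $Y_1$, so it is congruent modulo $2$ to one of our systems $\sigma$. The congruence persists on $Y'$, since $Y'\to Y_1$ is $(n/n_1)$-characteristic.

Write $\partial$ for the set of all boundary tori. The matrices $A_{\partial,a'}(t^{\phi_\sigma})$ and $A_{\partial,\sigma}(t^{\phi_\sigma})$ over $\Z[t^{\pm1}]$ agree modulo $2$. The second has rank $g-1$ over $\F_2(t)$, because $\phi_\sigma$ is fibered. Hence the first has a non-zero $(g-1)$-minor. For generic $z,t\in\C^*$, the character $\xi=z^\alpha t^{\phi_\sigma}$ of $\pi_1(Y'(a'))$ therefore satisfies $H^1(Y'(a');\C_\xi)=0$. The solid tori attached outside $J$ and their boundaries are $\C_\xi$-acyclic. By the Mayer--Vietoris sequence this cohomology group is $H_{J,a}(\xi)$. This proves the claim.

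Put $h(\xi)=\dim\ker\{H^1(Y';\C_\xi)\to H^1(\partial Y';\C_\xi)\}$. Decomposing under the abelian deck group of $Y_{p,q}\to Y'$, we find
\[c(Y_{p,q})=\sum_{\xi\in\Omega}h(\xi),\qquad b_1(Y_{p,q}(a))=\sum_{\xi\in\Omega}\dim H_{J(\xi),a}(\xi),\]
where $J(\xi)$ is the set of tori on which $\xi$ is trivial. The summands are at most $g$. If $J(\xi)=\emptyset$, then both equal $\dim H^1(Y';\C_\xi)$.

To prove (3), fix $T'$ and let $U\subset V$ be the subspace vanishing on $T'$. For large $p$, the characters in $\Omega$ that are trivial on $T'$ lie in $\T(U)\times\T(B)$, and they form a union of cosets of $\T(U)[p]\times\T(B)[q]$. Each coset is a grid with sides $p$ and $q$. A non-zero Laurent polynomial of bounded degree vanishes on a proportion $O(\frac1p+\frac1q)$ of such a grid. So the claim implies (3).

To prove (2), apply Lemma~\ref{laurent} to $h$ on $\T(V)\times\T(B)$. For large $p$ and $q$, the proportion of $\Omega$ that lies in $\Theta_j$ is $p^{-u_j}q^{-v_j}$. Here $u_j$ is the sum of the dimensions of the images of $\T(V)$ and $\T(W')$ in the quotient by $\Theta_j$, and $v_j$ is the dimension of the image of $\T(B)$. So the formula in (2) holds with
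\[P=[Y':Y]^{-1}\sum m_jx^{u_j}y^{v_j}.\]
Suppose that some $v_j$ is zero, and choose $\Theta_j$ maximal with this property. It has the form $\T(U)\times\T(B)$, and $h=m_j\ne0$ on a Zariski dense subset of it. This contradicts the claim, because $h\le\dim H_{J,a}$. Thus $P(x,0)=0$.

Finally, a proportion of at least $p^{-1}q^{-\dim B}$ of $\Omega$ lies in $\T(W)\times1$. These characters factor through an epimorphism onto a non-cyclic free group, so $H^1(Y';\C_\xi)\ne0$ for each of them. Hence
\[[Y':Y]\cdot P(\tfrac1p,\tfrac1q)\ \ge\ p^{-1}q^{-\dim B}-O(p^{-2}),\]
which gives the last part of (2).
\end{proof}

\section{The calculation of $\RR$ for mixed manifolds}

Since $\RR(N)$ is closed, the next theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{mixed}
Let $N$ be a mixed $3$-manifold, let $N_0\to N$ be a finite regular cover and let $t\in(0,1)$. There are finite regular covers $\wti N\to N$ which factor through $N_0$ and for which $r(\wti N)$ is arbitrarily close to $t$.
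\end{theorem}

As in Hempel's proof of residual finiteness \cite{Hem87}, we will assemble covers of the JSJ-components that match along the tori. For the Seifert fibered components we use the following lemma.

\begin{lemma}\label{seifert}
Let $Z$ be a Seifert fibered space with non-empty boundary whose base orbifold has negative Euler characteristic, and let $Z_0\to Z$ be a finite cover. Let $n$ be sufficiently divisible. Suppose that finite-index subgroups $K_T\subset n\pi_1(T)$ are given on the boundary tori, and that the regular fiber has the same order $m$ modulo each of them. Then for every $q$ there is a finite regular cover of $Z$ of degree at least $mq$ which factors through $Z_0$, induces the subgroups $K_T$, and is a product of a surface with a circle.
\end{lemma}

\begin{proof}
We may assume that $Z_0=\Sigma_0\times S^1$ is regular, that $\Sigma_0$ has positive genus, and that all $n\pi_1(T)$ lie in $\pi_1(Z_0)$. Form the direct sum of the groups $\pi_1(T_0)/K_T$, where $T_0$ runs over the boundary tori of $Z_0$ and $T$ is the image of $T_0$. Identify the classes of the fibers. Since these have equal orders, each summand injects into the resulting finite abelian group $A$.

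Let $z\in A$ be the product of the boundary curves of $\Sigma_0$. There is a finite central extension of $(\Z/|A|)^2$ by $A$ in which $z^{-1}$ is a commutator. Using one handle of $\Sigma_0$, we map $\pi_1(Z_0)$ to this extension by a homomorphism that extends the given maps on the boundary tori. Intersect its kernel with the kernel of an epimorphism to $\Z/q$ that is trivial on the boundary. The normal core in $\pi_1(Z)$ of this intersection defines the required cover.
\end{proof}

We must also bound the number of classes that match across the JSJ-tori. Let a finitely generated virtually free group $Q$ act on a forest, with finite stabilizers and finitely many orbits. Suppose we are given finite-dimensional rational vector spaces $E_v$ and $H_e$ for the vertices and edges, and linear maps $E_v\to H_e$ for $v\in e$, all $Q$-equivariant. Let $\mathcal S$ be the space of families $(x_v\in E_v)$ such that for each edge $e$ the two images in $H_e$ agree.

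Given an invariant family $U$ of subspaces $U_e\subset H_e$, let $E_v(U)\subset E_v$ consist of the elements that map into $U_e$ for all $e\ni v$. We put
\[\delta(U):=\sum_{v\bmod Q}\frac1{|Q_v|}\Big(\dim E_v(U)-\frac12\sum_{e\ni v}\dim U_e\Big).\]
The dimension count in the next lemma is modeled on Aomoto's formula for the point spectrum on a tree \cite{Ao91}.

\begin{lemma}\label{tree}
Let $Q_i$ be a nested sequence of finite-index normal subgroups of $Q$ with trivial intersection. Then
\[\lim_{i\to\infty}\frac{\dim\mathcal S^{Q_i}}{[Q:Q_i]}\ \le\ \max_U\delta(U).\]
\end{lemma}

\begin{proof}
The space $\mathcal S$ is the kernel of the difference map $d$. Over a free subgroup of finite index, $d$ is given by a matrix over the rational group ring. By L\"uck's approximation theorem \cite{Lu94}, the limit is the von Neumann dimension of the space $\mathcal S^{(2)}$ of square-summable complex solutions.

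Let $U_e\subset H_e\otimes\C$ be the set of values that elements of $\mathcal S^{(2)}$ take on $e$. Then $\mathcal S^{(2)}$ is the kernel of the map $d\colon\bigoplus E_v(U)\to\bigoplus U_e$ of Hilbert sums. This map has dense image. Indeed, take a solution with a prescribed value on $e$, keep it on one of the two subtrees adjacent to $e$, and replace it by zero elsewhere. Its image under $d$ is supported on $e$ and has the prescribed value up to sign. Hence $\dim_Q\mathcal S^{(2)}=\delta(U)$.

It remains to see that the maximum of $\delta$ over complex families is attained at a rational family. We have $E_v(U\cap U')=E_v(U)\cap E_v(U')$ and $E_v(U+U')\supset E_v(U)+E_v(U')$. Therefore
\[\delta(U\cap U')+\delta(U+U')\ge\delta(U)+\delta(U').\]
So there is a unique largest maximizing family. It is invariant under all field automorphisms of $\C$, and hence it is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixed}]
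We call a JSJ-component a \emph{Klein piece} if it is the twisted $I$-bundle over the Klein bottle. We call the other non-hyperbolic components \emph{Seifert pieces}. The base orbifold $\mathcal O_Z$ of a Seifert piece $Z$ has negative Euler characteristic. A boundary torus of a hyperbolic piece is given
\begin{itemize}
\item type I if the other side is a hyperbolic piece or a Klein piece,
\item type II if the other side is a Seifert piece, with $f_T$ its regular fiber,
\item type III if it lies in $\partial N$.
\end{itemize}

Fix a sufficiently divisible $n$ and let $p\ne q$ be large primes. For each hyperbolic piece $Y$ take the cover $Y_{p,q}$ of Theorem~\ref{covers}, and let $P$ be the sum of the associated polynomials. This determines $K_T$ on all tori adjacent to hyperbolic pieces. On the remaining JSJ-tori and boundary tori put $K_T=np^2\pi_1(T)$. The fiber of each Seifert piece has order $np^2$ on all its boundary tori. So Lemma~\ref{seifert} provides matching covers of degree at least $p^2q$. For a Klein piece, $K_T$ is characteristic in $\pi_1(T)$, which has index two. It therefore defines a regular cover $T^2\times I$. We choose all these covers to factor through the corresponding pieces of $N_0$.

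The deck groups form a graph of finite groups with edge groups $\pi_1(T)/K_T$. Its fundamental group $Q$ is a virtually free quotient of $\pi_1(N)$, and $\pi_1(N_0)$ contains the kernel. Choose a nested sequence of torsion-free finite-index normal subgroups $Q_i$ with trivial intersection, all contained in the image of $\pi_1(N_0)$. They define regular covers $N_i\to N$ of degree $d_i$ that factor through $N_0$. Each $N_i$ is a union of copies of the chosen covers of the pieces.

In what follows $o(\cdot)$ refers to $p,q\to\infty$, with $i$ sufficiently large in terms of $p$ and $q$. We call a quantity \emph{negligible} if it is $o(d_i/p^2)$. The number of pieces of $N_i$ above hyperbolic or Seifert pieces is negligible. So is the number of tori that do not lie above a torus of type I or II.

\smallskip
\emph{The kernel.} The Thurston seminorm is additive over the pieces \cite[Proposition~3.5]{EN85}. So its kernel consists of the classes that vanish on all hyperbolic pieces and on the fibers of all Seifert pieces. Up to negligible codimension, these are the classes that vanish on all hyperbolic pieces and on all tori. By the Mayer--Vietoris sequence, the dimension of the latter space is the first Betti number of the dual graph plus the sum of $c$ over the pieces above Seifert pieces.

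Let $\Sigma\times S^1$ be such a piece, of degree $d$ over $Z$. Then
\[c(\Sigma\times S^1)=2-\chi(\Sigma)-b_0(\partial\Sigma),\qquad \chi(\Sigma)=\frac{d}{np^2}\,\chi(\mathcal O_Z).\]
So each torus of type II contributes $+1$ as an edge of the dual graph and $-1$ as a boundary component. Let $t_I$ be the number of JSJ-tori of $N$ of type I, and let $t_K\le t_I$ be the number of those that bound Klein pieces. We obtain
\begin{equation}\label{eqk}
k(N_i)=(\kappa+o(1))\frac{d_i}{p^2},\qquad
\kappa:=\frac{t_I-t_K/2}{n^2}+\sum_Z\frac{|\chi(\mathcal O_Z)|}{n}.
\end{equation}
As $N$ is mixed, it has a Seifert piece or a torus of type I. Hence $\kappa>0$.

\smallskip
\emph{The quotient by the kernel.} We claim that
\begin{equation}\label{eqb}
b_1(N_i)-k(N_i)=\Big(p^2P\big(\tfrac1p,\tfrac1q\big)+o(1)\Big)\frac{d_i}{p^2}.
\end{equation}
The classes on the hyperbolic pieces that vanish on the boundary extend to $N_i$, and they are independent modulo the kernel. They account for $d_iP(\frac1p,\frac1q)$ dimensions. Requiring a class to vanish on the fibers of the Seifert pieces and on the tori of type III imposes negligibly many conditions. So it suffices to show that the restrictions of such classes to the boundaries of the hyperbolic pieces form a space of negligible dimension.

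Consider the cover of $N$ with deck group $Q$. Its dual graph is a tree. We form a forest whose vertices are its hyperbolic pieces, and whose edges are the tori or copies of $T^2\times I$ that join two hyperbolic pieces. Let $H_e$ be the first rational cohomology of the torus $e$. Let $E_v$ be the space of boundary restrictions of those classes on the piece $v$ that vanish on the lifts of the $f_T$ and on the tori of type III. The space we have to bound embeds in $\mathcal S^{Q_i}$.

Let $U$ be an invariant rational family, and let $v$ be a copy of $Y_{p,q}$, so that $|Q_v|=d_{p,q}$. By invariance there is a slope system $a$ on $Y$ such that $U_e$ vanishes on $a$ whenever $v\in e$ and $\dim U_e\le1$, and such that $a_T=f_T$ for type II. The elements of $E_v(U)$ that vanish on all lifts of $a$ form a subspace of dimension at most $b_1(Y_{p,q}(a))-c(Y_{p,q})$. Its codimension is at most the number of edges $e\ni v$ with $\dim U_e=2$, hence at most $\frac12\sum_{e\ni v}\dim U_e$. Theorem~\ref{covers}(3) thus gives
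\[\delta(U)\le C''p^{-2}\big(\tfrac1p+\tfrac1q\big),\]
with $C''$ independent of $U$, $p$ and $q$. Now Lemma~\ref{tree} proves \eqref{eqb}.

\smallskip
\emph{The choice of the primes.} Write $P=\sum_jP_j(y)x^j$. By Theorem~\ref{covers}(2) every $P_j$ vanishes at $0$, and $P_0$ and $P_1$ are not both the zero polynomial. We have
\[p^2P\big(\tfrac1p,\tfrac1q\big)=p^2P_0\big(\tfrac1q\big)+pP_1\big(\tfrac1q\big)+O\big(\tfrac1q\big).\]
Put $\mu=\min\{\frac12\op{ord}_0P_0,\ \op{ord}_0P_1\}\in(0,\infty)$. Given $z>0$, the prime number theorem provides primes $p\ne q$ tending to infinity with $p/q^\mu\to z$. Along such a sequence $p^2P(\frac1p,\frac1q)$ tends to $\alpha_0z^2+\alpha_1z$, where $(\alpha_0,\alpha_1)\ne(0,0)$ does not depend on $z$. This polynomial is non-negative for $z>0$ and vanishes at $0$, so it takes every positive value. Choose $z$ such that the value is $\kappa(1-t)/t$. By \eqref{eqk} and \eqref{eqb} the corresponding regular covers satisfy
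\[r(N_i)\ \longrightarrow\ \frac{\kappa}{\kappa+\kappa(1-t)/t}=t.\qedhere\]
\end{proof}

\end{document}
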